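# Optimal Bounds for the Plantinga–Vegter Subdivision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix the number $n\ge2$ of variables. We show that the Plantinga–Vegter subdivision of $[-a,a]^n$, for a random polynomial of degree $d$, has $\Theta(d^{n-1/2}\log 2a)$ boxes on average. Multiplying the polynomial by a suitable positive function lowers this to $\Theta(d^{n/2}\log 2a)$, and no multiplier does better. Certified subdivisions of both sizes can be computed with an expected bit-cost that is quasi-linear in the number of coefficients. For the smaller one we also determine the smoothed complexity on $[-1,1]^n$, jointly in the degree and the size of the perturbation. The upper bounds need only bounded densities and finitely many moments. The lower bounds are for Gaussian coefficients and hold for every covering by axis-parallel boxes.

## 1 Introduction

The algorithm of Plantinga and Vegter (PV) [12] is a standard certified method for meshing implicit curves and surfaces. It splits a cube until, on each piece, either the function has no zero or no two of its gradients are orthogonal. Burr, Gao and Tsigaridas [1] showed that exponentially many pieces can be needed.

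Cucker, Ergür and Tonelli-Cueto [3] gave an explanation of the good behaviour seen in practice. For *dobro* random polynomials with parameters $K,\rho$ and $N=\binom{n+d}{n}$ coefficients, they bound the expected number of boxes by a multiple of
$$a^n d^nN^{(n+1)/2}(K\rho)^{n+1}.$$
Their smoothed bound has a further factor $(1+1/\sigma)^{n+1}$, and each box costs $O(dN)$ arithmetic operations. In [4, Theorem 4.34] they replaced the Weyl norm in the tests by the supremum norm, which lowers the exponent of $d$ to $3n/2$, up to logarithms. This is the best bound we know for these polynomials. Tonelli-Cueto and Tsigaridas [14] treat other, possibly sparse, models.

We find the true orders of magnitude. The table gives the expected number of boxes for fixed $a$.

| | any $n$ | curves | surfaces |
|---|---|---|---|
| [3] | $d^{(n^2+3n)/2}$ | $d^5$ | $d^9$ |
| [4], up to logarithms | $d^{3n/2}$ | $d^3$ | $d^{9/2}$ |
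| this paper, PV condition for $f$ (optimal) | $d^{n-1/2}$ | $d^{3/2}$ | $d^{5/2}$ |
| this paper, PV condition for a multiple of $f$ (optimal) | $d^{n/2}$ | $d$ | $d^{3/2}$ |

The factor $a^n$ becomes $\log 2a$, and the total expected bit-cost is $N$ times a polylogarithm. For fixed $d$, the growth $\sigma^{-(n+1)}$ becomes $\sigma^{-1/2}$ for curves, $\sigma^{-1}\log(1/\sigma)$ for surfaces and $\sigma^{-(n-2)}$ for $n\ge4$. These rates are also optimal. Three remarks place the results.

**(1)** We keep the abstract algorithm of [3] but, as in [4], change the tests that implement it. Ours compare Taylor coefficients, as in [5, 1], and tolerate errors like the soft predicates of [15]. We count boxes by integrating a pointwise condition, which is the idea of continuous amortization [2].

**(2)** A random polynomial varies at scale $d^{-1/2}$. At that scale it is close to a polynomial of logarithmic degree, computable from about $\sqrt N$ of its coefficients. Moroz [9, 10] used piecewise approximations of low degree to obtain quasi-linear algorithms in one variable; see [6] for a global approximation of Gaussian polynomials. Our lower bounds use the barrier method of Nazarov and Sodin [11], which Gayet and Welschinger [7] applied to Gaussian polynomials.

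**(3)** Like [1, 3], we study only the subdivision phase. We do not track the dependence of constants on $n$, and we do not claim that the dependence on $K\rho$ is optimal. A smoothed bound that is sharp in $d$ and $\sigma$ together is proved only for $a=1$ and the last row of the table.

### Outline

Section 2 describes the algorithms and Section 3 states the results. Section 4 sets up the local geometry. Section 5 analyzes the tests, and Section 6 their cost in finite precision. Sections 7 and 8 prove the upper and lower bounds.

### Notation

Throughout, $n,d\ge2$ and $a\ge1$. The positive constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $n$. Thus $N\asymp d^n$.

We write a real polynomial of degree at most $d$ as
$$f=\sum_{|\alpha|\le d}\binom d\alpha^{1/2}c_\alpha X^\alpha,\qquad \binom d\alpha=\frac{d!}{\alpha!\,(d-|\alpha|)!}.$$
Its Weyl norm is $\|f\|=(\sum c_\alpha^2)^{1/2}$. This norm is invariant under orthogonal changes of the homogeneous coordinates. For $x\in\mathbb C^n$ put $\omega(x)=(1+\sum|x_i|^2)^{1/2}$, and let
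$$f^\circ(x)=\frac{f(x)}{(1+x_1^2+\dots+x_n^2)^{d/2}}=\sum_\alpha c_\alpha\phi_\alpha(x).$$
The last equality defines the functions $\phi_\alpha$.

A cube $B$ has midpoint $m(B)$ and half-width $r(B)$. We set $I=[-1,1]^n$, $D_t=\{z\in\mathbb C^n:\max|z_i|\le t\}$ and $H_j\psi(z)=\max_{|\beta|=j}|\partial^\beta\psi(z)|$. Random polynomials are written $\mathfrak g,\mathfrak q$.

## 2 The subdivision algorithms

### 2.1 Abstract level

For a $C^1$ function $\psi$ and a box $B$, the PV condition is
$$C_\psi(B):\qquad 0\notin\psi(B),\quad\text{or}\quad \nabla\psi(x)\cdot\nabla\psi(y)>0\ \text{ for all }x,y\in B.$$
As $B$ is connected, "$>0$" is equivalent to "$\ne0$". Algorithm PV-Abstract of [3] starts from $[-a,a]^n$ and splits every cube violating $C_f$ into $2^n$ equal cubes.

The method of [12] applies to general smooth functions, and $f^\circ$ has the same zeros and signs as $f$. So for meshing, $C_{f^\circ}$ serves as well as $C_f$.

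### 2.2 Interval level

Call a cube $B$ *small* if $r(B)\le\omega(m(B))/(64\sqrt{nd})$. The *cells* are the cubes obtained by splitting $[-a,a]^n$ until every piece is small. A box of *depth* $\ell$ is obtained from a cell by $\ell$ further splittings. For such a box, expand
$$f_B(\zeta):=f^\circ(m(B)+r(B)\zeta)=\sum_\beta t_\beta\zeta^\beta$$
and set
$$T_0=|t_0|,\qquad T_1=\sum_{|\beta|=1}|t_\beta|,\qquad R=\sum_{|\beta|\ge2}|\beta|\,2^{|\beta|}|t_\beta|.$$

**Algorithm PV-Local.** The input is $(f,a)$, where $f$ has no singular zero in $[-a,a]^n$.

1. Compute the cells, and a power of two $\nu$ with $\|f\|\le\nu\le4\|f\|$.
2. In each cell, treat the pending boxes in order of depth, starting with the cell itself. For a box of depth $\ell$, put $\eta=2^{-4\ell}\nu/N$ and compute $\tilde T_0,\tilde T_1,\tilde R$ within $\eta$ of $T_0,T_1,R$.
3. Accept the box if one of the following tests holds, and split it otherwise:
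$$\text{(E)}\quad\tilde T_0>\tilde T_1+\tilde R+3\eta,\qquad\qquad\text{(G)}\quad\tilde T_1>4n(\tilde R+8\eta).$$

**Algorithm PV-Strict** is the same, except that (G) is used only when $2^\ell\ge\sqrt d$.

**Proposition 2.1.** *Both algorithms terminate. Every box accepted by PV-Local satisfies $C_{f^\circ}$, and every box accepted by PV-Strict satisfies $C_f$. In particular, PV-Abstract returns no more boxes than PV-Strict.*

### 2.3 Effective level

The cost model is that of [3, §2.3]. Any coefficient of $f$ can be read as a floating-point number with any required number $b$ of digits. An operation on such numbers costs $O(b^2)$, and the cost of handling exponents is ignored. When discussing bit-cost we take $a$ to be an integer. Section 6 gives the implementation of step 2.

## 3 Main results

### 3.1 Randomness model

Put $p=n^2+1$. A random polynomial is *regular with parameters $K,\rho$* if its coefficients $c_\alpha$ are independent and centered, have densities bounded by $\rho$, and satisfy $(\mathbb E|c_\alpha|^p)^{1/p}\le K$. The density bound forces $K\rho\ge1/4$.

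The dobro polynomials of [3] have subgaussian coefficients. They are regular, with the same parameters up to constant factors. A *KSS polynomial* is one whose $c_\alpha$ are independent standard Gaussians.

### 3.2 Upper bounds

For $t\ge2$ and $S\ge0$ define
$$\Phi_n(t)=\begin{cases}t^{1/2},&n=2,\\ t\log t,&n=3,\\ t^{n-2},&n\ge4,\end{cases}\qquad
\Sigma_n(d,S)=\begin{cases}d+d^{3/4}S^{1/2},&n=2,\\ d^{3/2}+d^{3/4}S\log(2+Sd^{-3/4}),&n=3,\\ d^{n/2}+S^{n-2},&n\ge4.\end{cases}$$
In each case,
$$\Sigma_n(d,S)\asymp d^{n/2}\Phi_n(2+Sd^{-n/4})+\Phi_n(2+S).\tag{3.1}$$

**Theorem 3.1.** *Let $\mathfrak g$ be regular with parameters $K,\rho$, and put $L=K\rho$. Consider either of the following inputs:*

- (A) *$\mathfrak g$, in which case put $S=0$;*
- (S) *$f+\sigma\|f\|\mathfrak g$ with arbitrary $f\neq0$ and $\sigma>0$, in which case put $S=\rho/\sigma$.*

*Let $\mathcal B=d^{n/2}\log(2a)\,\big(L^n+L^2\Phi_n(2+S)\big)$.*

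1. *The expected number of boxes returned by PV-Local is $\lesssim\mathcal B$. For $a=1$ it is $\lesssim L^nd^{n/2}+L^2\Sigma_n(d,S)$.*
2. *The same bounds hold for PV-Strict and PV-Abstract after adding $d^{n-1/2}\log(2a)\log(2+L+S)$.*
3. *The expected bit-cost of PV-Local and of PV-Strict is $\lesssim(N+\mathcal B)\log^C\big(ad(2+L+S)\big)$.*

### 3.3 Lower bounds

In this subsection and in Section 8, a box is any product of compact intervals. Call a box *good* for $f$ if it satisfies $C_f$. Call it *weakly good* if $\nabla f(x)\cdot\nabla f(y)>0$ for all *zeros* $x,y$ of $f$ in it. A box satisfying $C_{hf}$ for some positive $C^1$ function $h$ is weakly good.

Let $\mathcal N(f,a)$ be the least number of good boxes that cover $[-a,a]^n$. Define $\mathcal N^\circ(f,a)$ likewise with weakly good boxes.

**Theorem 3.2.** *Let $\mathfrak g$ be a KSS polynomial.*

- (A) *We have $\mathbb E\,\mathcal N^\circ(\mathfrak g,a)\gtrsim d^{n/2}\log2a$ and $\mathbb E\,\mathcal N(\mathfrak g,a)\gtrsim d^{n-1/2}\log2a$.*
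- (S) *For every $\sigma>0$, we have $\sup_{f\ne0}\mathbb E\,\mathcal N^\circ(f+\sigma\|f\|\mathfrak g,1)\gtrsim\Sigma_n(d,1/\sigma)$.*

So the number of boxes in Theorem 3.1 cannot be lowered by sharper tests, other splitting rules or anisotropic boxes.

## 4 Geometric framework

Let $Q$ be a cell with midpoint $m$ and half-width $r$. Its *chart* is $x=m+rz$. We write $f_Q(z)=f^\circ(m+rz)$, and $\phi_Q(z)$ for the vector $(\phi_\alpha(m+rz))_\alpha$. The *local norm* of $f$ is
$$\|f\|_Q=\max_{D_4}|f_Q|.$$

**Lemma 4.1.**

(a) *We have $r\asymp\omega(m)/\sqrt d$, and $\frac78\omega(m)\le\omega(x)\le\frac98\omega(m)$ for $z\in D_8$. There are $\asymp d^{n/2}\log2a$ cells.*

(b) *The map $\phi_Q$ is holomorphic near $D_8$. On $D_8$,*
$$\|\phi_Q(z)\|^2=\frac{\omega(x)^{2d}}{|1+\sum x_i^2|^d}\le1.1^2,\qquad\|\phi_Q(z)-\phi_Q(0)\|\le\frac{2.1}{8}\max|z_i|.$$
*In particular $|f_Q|\le1.1\|f\|$ on $D_8$.*

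(c) *Let $z\in[-2,2]^n$, and let $v_1,\dots,v_{n-1}$ be orthonormal vectors orthogonal to $x$. The $n$ functionals $f\mapsto f_Q(z)$ and $f\mapsto\frac{\omega(x)}{r\sqrt d}\partial_{v_i}f_Q(z)$ are orthonormal for the Weyl norm.*

*Proof.* (a) For $z\in D_8$ we have $\|rz\|\le\omega(m)/(8\sqrt d)$, and $\omega$ is $1$-Lipschitz. This gives the bounds on $\omega(x)$. The initial cube is not small, so $Q$ has a parent, which is not small either. Hence $r\gtrsim\omega(m)/\sqrt d$. It follows that $\int_Q\omega^{-n}\asymp d^{-n/2}$, while $\int_{[-a,a]^n}\omega^{-n}\asymp\log2a$.

(b) Since $\|\operatorname{Im}x\|\le\omega(x)/(7\sqrt d)$,
$$\operatorname{Re}\Big(1+\sum x_i^2\Big)=\omega(x)^2-2\|\operatorname{Im}x\|^2\ge\Big(1-\frac2{49d}\Big)\omega(x)^2.\tag{4.1}$$
So $\phi_Q$ is holomorphic. The formula for its norm is the multinomial theorem, and $(1-2/(49d))^{-d}\le49/47$. The second inequality is the Schwarz lemma, since $\|\phi_Q(0)\|=1$.

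(c) For real points, $\sum_\alpha\phi_\alpha(x)\phi_\alpha(x')=\big((1+x\cdot x')/(\omega(x)\omega(x'))\big)^d$. At the pair $(x+tv_i,\,x+t'v_j)$ this equals $1+d\,tt'\,v_i\cdot v_j/\omega(x)^2$, up to terms divisible by $t^2$ or $t'^2$. The inner products are read off from this expansion. ∎

We also use the integral formula for the Weyl norm [4, §2.2]. If $f^{\mathsf h}$ is the homogenization of $f$, then
$$\|f\|^2=N\cdot\big(\text{mean of }|f^{\mathsf h}|^2\text{ on the unit sphere of }\mathbb C^{n+1}\big)=\frac{n!\,N}{\pi^n}\int_{\mathbb C^n}\frac{|f|^2}{\omega^{2(d+n+1)}}.\tag{4.2}$$

**Lemma 4.2.** *If $a=1$, then $\sum_Q\|f\|_Q^2\lesssim\|f\|^2$.*

*Proof.* Here $r\asymp d^{-1/2}$ and $\omega\asymp1$. The mean value inequality and Lemma 4.1(b) give
$$\|f\|_Q^2\lesssim\int_{D_8}|f_Q|^2\lesssim d^n\int_{m+rD_8}\frac{|f|^2}{\omega^{2(d+n+1)}}.$$
The sets $m+rD_8$ have bounded overlap, so (4.2) finishes the proof. ∎

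## 5 Analysis of the interval tests

In the chart of its cell $Q$, a box $B$ of depth $\ell$ has a midpoint $z_B\in I$ and half-width $w=2^{-\ell}$. From now on $w$ always denotes $2^{-\ell}$. Cauchy's estimates on $z_B+D_3$ give
$$|t_\beta|\le(w/3)^{|\beta|}\|f\|_Q.\tag{5.1}$$
So $R$ is finite. It bounds both the nonlinear part of $f_B$ and the gradient of that part on $[-2,2]^n$.

**Lemma 5.1.**

(a) *If (E) and (G) both fail, then at every point $z$ of $B$, in the chart,*
$$|f_Q(z)|+w\|\nabla f_Q(z)\|\le C\Big(w^2H_2f_Q(z)+w^3H_3f_Q(z)+w^4\big(\|f\|_Q+\|f\|/N\big)\Big).\tag{5.2}$$

(b) *If (E) fails and (G) holds, then $|f_B|\le3T_1$ on $I$. Moreover, $f$ vanishes on an edge of the doubled box $m(B)+2r(B)I$.*

*Proof.* Failure of (E) gives $T_0\le T_1+R+6\eta$.

(a) Failure of (G) gives $T_1\lesssim R+\eta$. So the left side of (5.2) is $\lesssim T_0+T_1+R\lesssim R+\eta$. By (5.1),
$$R\lesssim w^2H_2f_Q(z_B)+w^3H_3f_Q(z_B)+w^4\|f\|_Q.$$
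Taylor's formula lets us replace $z_B$ by $z$, because the fourth derivatives of $f_Q$ are $\lesssim\|f\|_Q$ on $I$.

(b) Test (G) gives $T_1>4n(R+6\eta)$. Hence $R\le T_1/8$ and $T_0\le9T_1/8$, which proves the first claim. The linear part of $f_B$ takes the values $\pm2T_1$ at two opposite vertices of $[-2,2]^n$. As $2T_1>T_0+R$, the function $f_B$ has opposite signs there. It therefore vanishes on some edge. ∎

*Proof of Proposition 2.1.* The right side of (5.2) is $O(w^2\|f\|)$. In the absence of singular zeros, compactness shows that (5.2) fails everywhere once $w$ is small. So both algorithms terminate.

If (E) holds, then $T_0>T_1+R$ and $f$ has no zero in $B$. Suppose that (E) fails and (G) holds. Put $g=\nabla f_B(0)$, so that $\|g\|\ge T_1/\sqrt n$. On $I$ we have $\|\nabla f_B-g\|\le R\le\|g\|/4$. Vectors within $\|g\|/2$ of $g$ have positive inner products, so $C_{f^\circ}(B)$ holds.

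At $x=m(B)+r(B)\zeta$, the gradient of $f$ is a positive multiple of
$$\nabla f_B(\zeta)+d\,r(B)f_B(\zeta)\,x/\omega(x)^2.$$
Assume $w\le d^{-1/2}$. Then $r(B)\le\omega(x)/(56\sqrt n\,d)$ by Lemma 4.1(a). By Lemma 5.1(b), the second term has norm at most $3\|g\|/56$. So $C_f(B)$ holds as well. ∎

## 6 Error and cost analysis of the effective version

**Proposition 6.1.** *Fix a cell $Q$ and a depth $\ell$, and put $\Gamma_\ell=\ell+\log(ad)$. After a precomputation of bit-cost $O(d^{n/2}\Gamma_\ell^C)$, each box of depth $\ell$ in $Q$ can be tested at bit-cost $O(\Gamma_\ell^C)$. Step 1 costs $O(N\Gamma_0^C)$.*

*Proof.* Let $k=\lceil C(\ell+\log d)\rceil$ with $C$ large.

*Evaluation.* We first compute $f_Q(z)$, for $z\in D_4$, with error $O(2^{-k}\|f\|)$. Put $\pi_i=|x_i|^2/\omega(x)^2$. By Lemma 4.1(b), the numbers $|\phi_\alpha(x)|^2/\|\phi_Q(z)\|^2$ form the multinomial distribution with $d$ trials and probabilities $\pi_1,\dots,\pi_n,\,1-\sum\pi_i$. Hoeffding's inequality shows that this distribution has mass at most $2ne^{-2k}$ outside the window
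$$\{\alpha:\ |\alpha_i-d\pi_i|\le\sqrt{dk}\ \text{ for all }i\}.$$
By Cauchy–Schwarz, the terms of $\sum c_\alpha\phi_\alpha(x)$ outside the window contribute $O(e^{-k}\|f\|)$. We sum over the window, enlarged by $1$ to allow for rounding. It has $O((dk)^{n/2})$ elements.

Each term is a monomial of $f$ divided by $(1+\sum x_i^2)^{d/2}$. Repeated squaring computes it in $O(\log d)$ operations. With $b$ digits its relative error is $O(d2^{-b})$, by the standard bounds for complex arithmetic [8, Chapter 3] and because (4.1) excludes cancellation in the denominator. The moduli of all the terms add up to at most $1.1\|f\|$, so the total round-off error is $O(N2^{-b}\|f\|)$. Rounding $x$ moves $z$ by $O(\sqrt d\,2^{-b})$, which changes $f_Q$ by $O(\sqrt d\,2^{-b}\|f\|)$. Hence $b=O(k)$ digits suffice.

*Interpolation.* Evaluate $f_Q$ at the $k^n$ points whose coordinates are $4$ times $k$-th roots of unity. A discrete Fourier transform, with $O(k)$ digits, gives the interpolating polynomial $P$ of degree less than $k$ in each variable.

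The Taylor coefficients of $f_Q$ at $0$ are at most $1.1\|f\|8^{-|\beta|}$. The interpolant of a monomial $z^\beta$ is bounded by $4^{|\beta|}$ on $D_4$, and equals $z^\beta$ when $\max\beta_i<k$. So exact interpolation has error $O(2^{-k}\|f\|)$ on $D_4$. Errors in the values are amplified at most $k^n$ times. Thus
$$|P-f_Q|\lesssim k^n2^{-k}\|f\|\quad\text{on }D_4.$$
For large $C$ this is at most $c\eta$, with $c$ as small as we wish. We may take $P/\nu$ to have real dyadic coefficients of $O(k)$ bits.

*Tests.* Given a box, expand $P(z_B+w\zeta)$ exactly, and form $\tilde T_0,\tilde T_1,\tilde R$ from its coefficients. This costs $k^{O(1)}$. As in (5.1), these coefficients differ from the $t_\beta$ by at most $c\eta3^{-|\beta|}$. So the three errors are at most $\eta$.

Finally, boxes are described by integers of $O(\Gamma_\ell)$ bits, and smallness is an exact rational inequality. The number $\nu$ is obtained from the sum of the $N$ nonnegative terms $c_\alpha^2$. These are computed with $O(\log d)$ digits from a table of factorials. ∎

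## 7 Probabilistic analyses

In Sections 7.1 and 7.2, $Q$ is a fixed cell and $\mathfrak q=u+\mathfrak g$. Here $u$ is deterministic, and $\mathfrak g$ is regular with parameters $L$ and $1$.

### 7.1 Tools

We use a theorem of Rudelson and Vershynin [13, Theorem 1.1]. *If a random vector has independent coordinates with densities at most $1$, then its orthogonal projection onto any $k$-dimensional subspace has density at most $C_0^k$, where $C_0$ is absolute.*

**Lemma 7.1.**

(a) *We have $(\mathbb E\|\mathfrak g\|_Q^p)^{1/p}\lesssim L$. The same holds for the sum of any fixed subset of the terms of $\mathfrak g$.*

(b) *For $z\in[-2,2]^n$, the variable $\mathfrak q_Q(z)$ has density $\lesssim1$, and*
$$\mathbb P\big(|\mathfrak q_Q(z)|+w\|\nabla\mathfrak q_Q(z)\|\le t\big)\lesssim\Pi_w(t):=\min\{1,t\}\min\{1,t/w\}^{n-1}.$$

*Proof.* (a) For $z\in D_8$, the Marcinkiewicz–Zygmund and Minkowski inequalities bound the $L^p$ norm of $\mathfrak g_Q(z)$ by $CL\|\phi_Q(z)\|\lesssim L$. By Cauchy's formula, $\|\mathfrak g\|_Q$ is at most $2^n$ times the mean of $|\mathfrak g_Q|$ on the torus $|z_i|=8$. Now apply Minkowski's inequality again.

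(b) Apply the theorem above to the functionals of Lemma 4.1(c). Use all of them when $t\le w$, and only the first when $t>w$. ∎

**Lemma 7.2.**

(a) *Let $\psi$ be holomorphic and bounded by $M$ on the disc $|t|\le3/2$, and let $t_0\in[-1,1]$. Then $\psi$ has $\lesssim\log(M/|\psi(t_0)|)$ zeros in $[-1,1]$.*

(b) *Let $U$ be holomorphic near $D_{3/2}$ and real at real points. Suppose that its derivatives of order at most $3$ are bounded by $M$ on $D_{3/2}$. For $j\in\{2,3\}$ and $0<h\le M$,*
$$\operatorname{vol}\{z\in I:\ H_{j-1}U(z)\le t,\ H_jU(z)\ge h\}\lesssim\frac th\log\frac{2M}h.$$

*Proof.* (a) Divide $\psi$ by the Blaschke factors of these zeros, and use the maximum principle. Each factor has modulus at most $12/13$ at $t_0$.

(b) The set is covered by boundedly many sets $\{|\psi|\le t,\ |\partial_i\psi|\ge h\}$ with $\psi=\partial^\beta U$ and $|\beta|=j-1$. Consider a line in direction $e_i$ that meets such a set. By (a), its intersection with $I$ splits into $\lesssim\log(2M/h)$ intervals on which $\psi$ is monotone. On each of them the set has length at most $2t/h$. Integrate over the lines. ∎

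### 7.2 The number of boxes in one cell

Let $M_\ell$ count the boxes of depth $\ell$ in $Q$ on which $\mathfrak q$ satisfies (5.2) everywhere. Let $M'_\ell$ count those for which $\mathfrak q$ vanishes on an edge of the doubled box. Put
$$A=2+\|u\|_Q+\|u\|/N,\qquad\varepsilon=1/(n^2+n+1).$$

**Proposition 7.3.**

1. $\mathbb EM_\ell\lesssim(L+A)^n2^{-\varepsilon\ell}$.
2. $\sum_\ell\mathbb EM_\ell\lesssim L^n+L^2\Phi_n(A)$.
3. $\mathbb EM'_\ell\lesssim2^{(n-1)\ell}\log(L+A)$.

*Proof.* Put $\Lambda=1+\|\mathfrak g\|_Q+\|\mathfrak g\|/N$. Its $L^p$ norm is $\lesssim L$. Comparing volumes gives
$$\mathbb EM_\ell\le w^{-n}\int_I\mathbb P\big(\text{(5.2) holds at }z\big)\,dz.\tag{7.1}$$

*Part 1.* Let $\Lambda'$ be any random variable with $L^p$ norm $\lesssim L'$, where $L'\gtrsim1$. Markov's inequality and Lemma 7.1(b) give, for $\lambda=L'w^{-(n+1)\varepsilon}$,
$$\mathbb P\big(|\mathfrak q_Q(z)|+w\|\nabla\mathfrak q_Q(z)\|\le w^2\Lambda'\big)\lesssim(L'/\lambda)^p+\lambda^nw^{n+1}\lesssim L'^{\,n}w^{n+\varepsilon}.\tag{7.2}$$
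Here we used $p(n+1)\varepsilon=n+\varepsilon=n+1-n(n+1)\varepsilon$. The right side of (5.2) is $\lesssim w^2(\Lambda+A)$, so part 1 follows.

*Part 2, step 1: decoupling.* We find a holomorphic function $\varphi$, with $1/4\le|\varphi|\le1.1$ on $D_2$, such that $G=\mathfrak q_Q/\varphi$ and $Y=\mathfrak g_Q/\varphi$ satisfy
$$\mathbb P\big(|G(z)|\le s,\ \|\nabla Y(z)\|>t\big)\lesssim s\,(L/t)^p\qquad(z\in I).\tag{7.3}$$

Suppose first that $\phi_\alpha(m)^2>2/3$ for some $\alpha$. Take $\varphi(z)=\phi_\alpha(m+rz)$. Lemma 4.1(b) gives the bounds on $\varphi$. Then $\nabla Y$ does not involve $c_\alpha$, whereas $G-c_\alpha$ depends only on the other coefficients. Conditioning on those, and using Lemma 7.1(a), gives (7.3).

Otherwise take $\varphi=1$. The indices can be split into two classes, each carrying at least $1/3$ of $\sum\phi_\alpha(m)^2=1$. Write $Y=Y'+Y''$ accordingly. By Lemma 4.1(b), both parts of $\phi_Q(z)$ have norm at least $1/4$ on $I$. So the independent variables $Y'(z)$ and $Y''(z)$ have densities $\lesssim1$. If $\|\nabla Y\|>t$, then one of $\nabla Y',\nabla Y''$ has norm greater than $t/2$. Conditioning on the corresponding class gives (7.3).

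*Step 2: four cases.* Put $U=u_Q/\varphi$ and $h_j=H_jU(z)$. Lemma 7.2(b) applies to $U$ with $M=CA$. By Leibniz's rule, (5.2) implies the same inequality for $G$, with an additional term $Cw^2(|G|+\|\nabla G\|)$ on the right. This term is absorbed by the left side once $w$ is below a constant. The larger values of $w$ contribute $O(1)$ boxes. Since $H_jY\lesssim\Lambda$ on $I$, we obtain, for some $C_1\ge1$,
$$|G|+w\|\nabla G\|\le C_1\max\{w^2\Lambda,\ w^2h_2,\ w^3h_3,\ w^4A\}.\tag{7.4}$$
The left side is comparable to $|\mathfrak q_Q|+w\|\nabla\mathfrak q_Q\|$. So the probability bounds in Lemma 7.1(b) and (7.2) apply to it.

We split the sum of (7.1) over $\ell$ according to the term that attains the maximum. We shall need the sums
$$S_{j,k}(h)=\sum_ww^{-k}\Pi_w(hw^j)\qquad(h\ge1,\ j\ge2,\ 1\le k\le n).$$
The summand equals $w^{-k}$ for $w\ge h^{-1/j}$, and equals $hw^{j-k}$ for $h^{-1/(j-1)}\le w\le h^{-1/j}$. For smaller $w$ it decreases geometrically. Hence
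$$S_{j,k}(h)\lesssim h^{k/j}+h^{(k-1)/(j-1)},$$
with an extra factor $\log2h$ if $j=k$. Checking $n=2$, $3$, $4$ and $n\ge5$ in turn, we get
$$S_{2,n-1}(h)+S_{3,n-1}(h)+S_{4,n}(h)\lesssim\Phi_n(2h).\tag{7.5}$$
Also, with $h$ running over the powers of two in $[1,M]$,
$$\sum_h\Phi_n(2h)\log(2M/h)\lesssim\Phi_n(A).\tag{7.6}$$

*The maximum is $w^2\Lambda$.* By (7.2), this case contributes $\lesssim L^n$.

*The maximum is $w^4A$.* This case contributes $\lesssim S_{4,n}(A)\lesssim\Phi_n(A)$.

*The maximum is $w^3h_3$.* Then $h\le h_3<2h$ for a power of two $h\in[1,M]$, and $h_2\le2wh$. By Lemma 7.2(b), this confines $z$ to a deterministic set of volume $\lesssim w\log(2M/h)$. At each point of this set the probability is $\lesssim\Pi_w(hw^3)$. By (7.5) and (7.6), the contribution is $\lesssim\Phi_n(A)$.

*The maximum is $w^2h_2$.* Then $h\le h_2<2h$ for a power of two $h\in[1,M]$. Put $y=hw$, so that $|G|\le2C_1hw^2$ and $\|\nabla G\|\le2C_1y$.

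The points with $h_1\le4C_1y$ fill a volume $\lesssim w\log(2M/h)$. As in the previous case, now with $S_{2,n-1}$, they contribute $\lesssim\Phi_n(A)$.

At any other point, $t<h_1\le2t$ for some $t=2^i\cdot4C_1y$ with $i\ge0$. These points fill a volume $\lesssim(t/h)\log(2M/h)$, and the event forces $\|\nabla Y\|>t/2$ there. By Lemma 7.1(b) and (7.3), its probability is
$$\lesssim hw^2\min\{1,\ y^{n-1},\ (L/t)^p\}.$$
So, for fixed $h$, the contribution is at most a constant times
$$h^{n-2}\log\frac{2M}h\ \sum_y y^{2-n}\sum_{t}t\min\{1,\ y^{n-1},\ (L/t)^p\}.$$
For $y\le1$ the inner sum is $\lesssim Ly^{(n-1)(1-1/p)}$. For $y>1$ it is $\lesssim L^2/y$. Since $p>n-1$, the double sum is $\lesssim L^2$. As $h^{n-2}\lesssim\Phi_n(2h)$, (7.6) bounds the total by $CL^2\Phi_n(A)$. This proves part 2.

*Part 3.* In the chart, the edges of the doubled boxes lie on $O(w^{1-n})$ axis-parallel segments crossing $[-2,2]^n$. Each point lies in $O(1)$ doubled boxes. By Lemma 7.2(a), rescaled, a segment with midpoint $z_0$ contains $\lesssim\log(\|\mathfrak q\|_Q/|\mathfrak q_Q(z_0)|)$ zeros. By Lemma 7.1, the expectation of this logarithm is $\lesssim\log(L+A)$. ∎

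### 7.3 Proof of Theorem 3.1

The numbers $M_\ell$ and $M'_\ell$ do not change when the input is multiplied by a positive constant. So we may take the input to be $u+\rho\mathfrak g$ with $\|u\|=S$. Note that $\rho\mathfrak g$ has parameters $L$ and $1$. In every cell, $A\le2+3S$.

By Lemma 5.1, PV-Local splits at most $M_\ell$ boxes of depth $\ell$ in a cell. PV-Strict splits at most $M'_\ell$ more, and only when $2^\ell<\sqrt d$. Each splitting adds $2^n-1$ boxes. Proposition 7.3 and Lemma 4.1(a) give the bound $\mathcal B$ in part 1. They also give part 2, because
$$\sum_{2^\ell<\sqrt d}2^{(n-1)\ell}\lesssim d^{(n-1)/2}.$$

Now let $a=1$, and write $A_Q$ for the value of $A$ in the cell $Q$. There are $\asymp d^{n/2}$ cells, and $\sum_Q(A_Q-2)^2\lesssim S^2$ by Lemma 4.2. For $n\le3$, the concavity of $t\mapsto\Phi_n(\sqrt t)$ gives
$$\sum_Q\Phi_n(A_Q)\lesssim d^{n/2}\Phi_n(2+Sd^{-n/4}).$$
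For $n\ge4$, we have $\sum_QA_Q^{n-2}\lesssim d^{n/2}+S^{n-2}$ since $n-2\ge2$. In view of (3.1), this completes part 1.

For part 3, put $\Gamma=\log(ad(2+L+S))$. By Proposition 7.3(1), there is $\ell_0\lesssim\Gamma$ such that $2^{\ell_0}\ge\sqrt d$ and $\mathbb EM_\ell\lesssim2^{-\varepsilon\ell/2}$ for all $\ell\ge\ell_0$. By Proposition 6.1, the depths up to $\ell_0$ cost $O(d^{n/2}\Gamma^C)$ per cell, plus $O(\Gamma^C)$ per box. A depth $\ell+1>\ell_0$ costs $O(M_\ell\,d^{n/2}(\ell+\Gamma)^C)$ in a cell. The expectations of these costs add up to $O(d^{n/2}\Gamma^C)$ per cell. It remains to sum over the cells and to use parts 1 and 2, together with $d^n\asymp N$. ∎

## 8 Lower bounds

### 8.1 Blocked points and barriers

Fix a class of boxes, either the good ones or the weakly good ones. A point $x$ is *$t$-blocked* if none of the $n$ segments $x+[-t,t]e_i$ lies in a box of the class.

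**Lemma 8.1.** *Let $x_1,\dots,x_k\in[-a,a]^n$. Suppose that each $x_j$ is $t_j$-blocked and that the cubes $x_j+t_jI$ are disjoint. Then any covering of $[-a,a]^n$ by boxes of the class has at least $2^{-n}k$ members.*

*Proof.* Take a member containing $x_j$. Each coordinate of $x_j$ is within $t_j$ of an endpoint of the corresponding side. So this member has a vertex in $x_j+t_jI$. A box has at most $2^n$ vertices. ∎

Charts are homotheties, so we can check in a chart that a point is blocked.

**Lemma 8.2.** *Let $v\in\mathbb R^n$ have $|v_i|\ge1$ for all $i$. Suppose that on $z+tI$ the polynomial is a positive $C^1$ multiple of $y^2-Z$, where $y$ and $Z$ are $C^1$ functions with*
$$y(z)=0,\qquad\|\nabla y-v\|\le\tfrac1{10},\qquad0<Z<t^2/2,\qquad\|\nabla Z\|\le\sqrt Z/5.$$
*Then $z$ is $t$-blocked for weakly good boxes.*

*Proof.* On each of the $n$ segments, $y$ is monotone, and $|y|\ge0.9t$ at the endpoints. So the segment contains a zero with $y=\sqrt Z$ and another with $y=-\sqrt Z$. At these zeros the gradient of $y^2-Z$ is $2y(\nabla y-\nabla Z/(2y))$. The vector in parentheses is within $1/5$ of $v$. Hence the two gradients have negative inner product. ∎

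For a cell $Q$ and a vector $v$, define
$$\chi=\frac{1+m\cdot x}{\omega(m)}=\omega(m)(1+\mu\cdot z),\qquad y_v=\frac{\omega(m)\,v\cdot(x-m)}{r\chi}=\frac{v\cdot z}{1+\mu\cdot z},$$
where $\mu=rm/\omega(m)^2$. In homogeneous coordinates, $\chi$ is a unit linear form and $v\cdot(x-m)$ is orthogonal to it.

Assume that $\|v\|\asymp1$ and $|v\cdot m|\lesssim1$. By orthogonal invariance, the polynomials $\chi^dy_v^j$ for $j=0,1,2$ are orthogonal, with norms $\asymp d^{j/2}\binom dj^{-1/2}\asymp1$. Moreover $\|\nabla y_v-v\|\lesssim\|z\|$ on $I$. Finally, $\|\chi^d\|=1$ and $(\chi^d)_Q(0)=1$, so Lemma 4.1(b) gives
$$|(\chi^d)_Q|\ge1/4\quad\text{on }D_2.\tag{8.1}$$

**Lemma 8.3.** *Let $\mathfrak g$ be KSS, and let $\|f_0\|\asymp1$, $\|u\|_Q\lesssim1$ and $\theta>0$. With probability at least $c(\theta)>0$,*
$$u+\mathfrak g=\lambda(f_0+e),$$
*where $0<\lambda\le C(\theta)$ and, in the chart, $e/\chi^d$ has $C^1$ norm at most $\theta$ on $I$.*

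*Proof.* Write $\mathfrak g=\xi f_0/\|f_0\|+\mathfrak g'$, with $\xi$ a standard Gaussian independent of $\mathfrak g'$. By Lemmas 7.1(a) and 4.1(b), $\mathbb E\|\mathfrak g'\|_Q\lesssim1$. So $\|u+\mathfrak g'\|_Q\le C$ with probability at least $1/2$. Independently, $\xi\in[C'/\theta,2C'/\theta]$ with positive probability. Put $\lambda=\xi/\|f_0\|$ and $e=(u+\mathfrak g')/\lambda$. For large $C'$, the claim follows from (8.1) and Cauchy's estimates. ∎

Below, $r_0<1$ is a small constant, and $\theta$ is a small constant chosen after $r_0$.

### 8.2 Proof of Theorem 3.2(A)

Consider the cells that meet
$$\Omega=\{x\in[-a,a]^n:\ \min_ix_i\ge\tfrac12\max(1,\|x\|_\infty)\}.$$
There are $\gtrsim d^{n/2}\log2a$ of them, since $\int_\Omega\omega^{-n}\gtrsim\log2a$. In each of them $m_i\asymp\omega(m)$ for all $i$. Hence
$$v=\omega(m)\big(1/m_1,\dots,1/m_{n-1},-(n-1)/m_n\big)$$
is orthogonal to $m$ and satisfies $1\le|v_i|\lesssim1$. Choose $r_0$ so that $\|\nabla y_v-v\|\le1/20$ on $r_0I$.

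*Weakly good boxes.* Apply Lemma 8.3 with $u=0$ and $f_0=\chi^d(y_v^2-r_0^2/4)$. With probability $\gtrsim1$, Lemma 8.2 applies at $z=0$ with $y=y_v$, $t=r_0$ and $Z=r_0^2/4-e/\chi^d$. The resulting cubes lie in the interiors of different cells. Lemma 8.1 and linearity of expectation give the bound for $\mathcal N^\circ$.

*Good boxes.* Since $\mathcal N\ge\mathcal N^\circ$, we may assume that $d$ exceeds any given constant. Apply Lemma 8.3 with $u=0$ and $f_0=\chi^dy_v$. With probability $\gtrsim1$ we have $\mathfrak g=\lambda\chi^d\psi$, where $|\psi(0)|\le\theta$ and $\|\nabla\psi-v\|\le1/10$ on $r_0I$. In the chart, the gradient of $\mathfrak g$ is a positive multiple of
$$\nabla\psi+\frac{d\,\psi}{1+\mu\cdot z}\,\mu,\qquad\text{where }d\|\mu\|\asymp\sqrt d.\tag{8.2}$$

Let $z\in\frac{r_0}2I$ be a zero of $\psi$, and let $t=C_2/\sqrt d\le r_0/2$. At the two points $z\pm te_i$, the function $\psi$ has opposite signs and $|\psi|\ge0.9t$. There the second term of (8.2) has norm $\gtrsim C_2$, while the first has norm $\lesssim1$. For large $C_2$ the two gradients therefore have negative inner product. The segment joining the two points also contains a zero. So $z$ is $t$-blocked for good boxes.

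Since $|\partial_n\psi|\ge0.9$, the zeros of $\psi$ in $\frac{r_0}2I$ include a graph over a fixed neighbourhood of $0$ in $\mathbb R^{n-1}$. We can thus select $\gtrsim d^{(n-1)/2}$ of them with disjoint cubes. Summing over the cells and applying Lemma 8.1 gives the bound for $\mathcal N$. ∎

### 8.3 Proof of Theorem 3.2(S)

Now $a=1$. The plan is to perturb a square, whose zero set then splits into two close sheets. Let $W$ be a large constant, chosen after $\theta$. There are $J_0\asymp d^{n/2}$ cells whose midpoints are at mutual distance at least $W/\sqrt d$. We claim that, for a small constant $c_1$,
$$\sup_{f\neq0}\mathbb E\,\mathcal N^\circ(f+\sigma\|f\|\mathfrak g,1)\gtrsim J\,\Phi_n\Big(2+\frac1{\sigma\sqrt J}\Big)\qquad\text{if }1\le J\le J_0\text{ and }\sigma\sqrt J\le c_1.\tag{8.3}$$

*The polynomial.* Take $J$ of these cells. Put $k=\lfloor d/2\rfloor$ and $v=(1,\dots,1)$. For each chosen cell, let $P_Q=\chi^ky_v$. This is a polynomial of degree at most $k$, and its Weyl norm in degree $k$ is $\asymp1$. Choosing signs one at a time, we obtain $P=\sum\pm P_Q$ with $\|P\|^2\le\sum\|P_Q\|^2\lesssim J$.

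At a unit vector of $\mathbb C^{n+1}$ whose Fubini–Study angle with $(1,m)$ is $\vartheta$,
$$|P_Q^{\mathsf h}|\lesssim\sqrt d\,\sin\vartheta\cos^{k-1}\vartheta\lesssim e^{-cd\vartheta^2}.$$
The chosen midpoints are at mutual angles $\gtrsim W/\sqrt d$. So any ball of angular radius $t/\sqrt d$ contains $O((1+t)^{2n})$ of them. Summing the estimate above has two consequences.

First, $|P^{\mathsf h}|\lesssim1$ on the unit sphere. Put $f=P^2$. Formula (4.2), in degrees $d$ and $k$, gives $\|f\|^2\lesssim\|P\|^2\lesssim J$.

Second, in the chart of a chosen cell $Q$, the other summands of $P$ add up to $o(1)\,\omega(x)^k$ on $D_2$ as $W\to\infty$. By (8.1) and Lemma 4.1(b), $|\chi|^k\gtrsim\omega(x)^k$ there. So for large $W$, the function $y=\pm P/\chi^k$ is within $\theta$ of $y_v$ in $C^1(I)$.

*Blocked points in a chosen cell.* Apply Lemma 8.3 with $u=0$ and $f_0=-\chi^dy_{v'}$, where $v'=e_1-e_2$. With probability $\gtrsim1$,
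$$\frac{f+\sigma\|f\|\mathfrak g}{\chi^{2k}}=y^2-\delta Y,\qquad Y=(1+\mu\cdot z)^{d-2k}\big(y_{v'}-e/\chi^d\big),$$
where $0<\delta\lesssim\sigma\sqrt J$ and $d-2k\in\{0,1\}$.

For small $r_0$ and $\theta$, the map $z\mapsto(y,Y,z_3,\dots,z_n)$ on $r_0I$ has differential close to a fixed invertible matrix. Its value at $0$ is $O(\theta)$. So it is bi-Lipschitz, and the image of $\frac{r_0}2I$ contains a fixed cube $r_1I$.

Let $s$ be a power of $1/8$ with $C_3\delta\le s\le r_1/2$, and put $t=3\sqrt{\delta s}$. Consider a point of $\frac{r_0}2I$ with $y=0$ and $s\le Y\le2s$. For large $C_3$, the cube of half-width $t$ around it lies in $r_0I$, and $s/2\le Y\le5s/2$ on that cube. Lemma 8.2 applies with $Z=\delta Y$, so the point is $t$-blocked.

Using the coordinates $(Y,z_3,\dots,z_n)$ on $\{y=0\}$, we can select $\gtrsim s/t^{n-1}$ such points with disjoint cubes. Cubes that belong to different values of $s$ are disjoint, because the ranges of $Y$ on them are. For small $c_1$, the total number of points is
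$$\gtrsim\delta^{-(n-1)/2}\sum_ss^{(3-n)/2}\gtrsim\Phi_n(1/\delta).$$
Summing over the $J$ cells and applying Lemma 8.1 proves (8.3).

*Conclusion.* We compare with the two terms of (3.1), for $S=1/\sigma$.

If $\sigma\le c_1$, then (8.3) with $J=1$ gives the second term. Otherwise that term is $O(1)$.

If $\sigma\sqrt{J_0}\le c_1$, then (8.3) with $J=J_0$ gives the first term. Otherwise the first term is $\asymp d^{n/2}$. In this last case take any $f\ne0$ and put $u=f/(\sigma\|f\|)$, so that $\|u\|^2\lesssim d^{n/2}$. By Lemma 4.2, at least half of the cells meeting $\Omega$ satisfy $\|u\|_Q\lesssim1$. The argument for weakly good boxes in Section 8.2, with this $u$ in Lemma 8.3, gives $\mathbb E\,\mathcal N^\circ(u+\mathfrak g,1)\gtrsim d^{n/2}$. ∎
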